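\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Id}{Id}
\newcommand{\mer}{\mathrm{mer}}
\newcommand{\spl}{\mathrm{spl}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\cro}{\mathsf{c}}
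\newcommand{\fS}{\mathfrak{S}}

\title{Imaginary strata and quantum affine zigzag algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Murata's quantum imaginary Schur-Weyl duality describes the degree zero endomorphisms of the imaginary tensor space of a quiver Hecke algebra. We give generators and relations for the whole graded endomorphism algebra, in every untwisted affine type and for every value of the parameter $t$. We then show that the entire imaginary stratum is Morita equivalent, over any field, to a Schur algebra attached to this endomorphism algebra, for which we give generators and a basis. No condition on the characteristic or the quantum characteristic is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $R$ be a quiver Hecke algebra of untwisted affine type. In type $A_N^{(1)}$ it depends on a parameter $t$, and in the other types one has $t=1$. Every convex order stratifies the category of graded $R$-modules \cite{McN,Mu1}. The real strata are governed by polynomial rings, so what has to be understood is the imaginary strata $R^e(n\delta)$.

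Let $\Delta=\bigoplus_i\Delta_i$ be the sum of the indecomposable projective $R^e(\delta)$-modules. Murata \cite[Theorem 1.1]{Mu2}, extending Kleshchev and Muth \cite{KM1}, proved that the degree-preserving endomorphisms of $\Delta_1^{\circ n_1}\circ\cdots\circ\Delta_N^{\circ n_N}$ form a tensor product of Iwahori-Hecke algebras with parameter $t$. He deduced that certain finite dimensional quotients of $R^e(n\delta)$ are Morita equivalent to tensor products of $t$-Schur algebras. These results concern the lowest layer of an infinite dimensional graded algebra.

In this paper we determine all the layers, in the full generality of \cite{Mu2}. Theorem \ref{thm:intro1} presents $\End(\Delta^{\circ n})$, and Theorem \ref{thm:intro2} describes $R^e(n\delta)$ itself up to Morita equivalence. The cases we are aiming at are $t\neq1$ and the types $B,C,F,G$. The proofs are uniform, so they also apply to the simply-laced types with $t=1$.

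\subsection{Imaginary strata}
Let $I=\{0,\dots,N\}$ be the set of nodes, and put $\mathring I=I\setminus\{0\}$. Write $d_i=(\alpha_i,\alpha_i)/2$ and $r_{ij}=-\langle h_i,\alpha_j\rangle$. In type $A_N^{(1)}$ we work over $\cO=\mathbb Z[t^{\pm1}]$. In the other types we work over $\cO=\mathbb Z$ and put $t=1$. The algebra $R$ is defined as in \cite[Definition 2.1]{Mu2}, with the following polynomials for adjacent nodes:
\begin{itemize}
\item $Q_{01}=(u-v)(v-tu)$ in type $A_1^{(1)}$;
\item $Q_{i,i+1}=u-v$ for $0\le i<N$, and $Q_{N,0}=u-tv$, in type $A_N^{(1)}$ with $N\geq2$;
\item $Q_{ij}=u^{r_{ij}}-v^{r_{ji}}$ for $i<j$ in the other types.
\end{itemize}
For distinct non-adjacent nodes, $Q_{ij}=1$. Over an algebraically closed field, every choice of parameters gives a specialization of $R$ \cite[Corollary 2.3]{Mu2}.

Let $p$ be the projection from the affine to the finite root lattice $\mathring{\mathsf Q}$. We write $C_n=R^e(n\delta)$. This is the quotient of $R(n\delta)$ in which $e(\beta,\gamma)$ is set to zero unless $\beta$ is a sum of positive roots in $p^{-1}(\mathring{\mathsf Q}_-)$ and $\gamma$ is a sum of positive roots in $p^{-1}(\mathring{\mathsf Q}_+)$. Over a field, the imaginary strata of all convex orders are equivalent to this one \cite[Corollary 3.16]{Mu2}.

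\subsection{Schur-Weyl duality in all degrees}
We write $i\sim j$ when $i,j\in\mathring I$ are adjacent, and in that case put
\[
(\epsilon_{ij},t_{ij})=(1,1)\ \text{ if } i<j,\qquad (\epsilon_{ij},t_{ij})=(-1,t)\ \text{ if } i>j.
\]
Let $o_i=\pm1$ be the signs with $o_1=1$ and $o_j=-o_i$ for $i\sim j$.

Let $A$ be the graded $\cO$-algebra generated by orthogonal idempotents $e_i$ $(i\in\mathring I)$ with sum $1$, commuting elements $u_i,v_i\in e_iAe_i$ of degree $2d_i$, and elements $b_{ij}\in e_iAe_j$ $(i\sim j)$ of degree $\min(d_i,d_j)$. With $X_i=v_i-u_i$ and $Y_i=v_i-tu_i$, the relations are
\begin{gather}
X_iY_i=0,\tag{A1}\\
u_i^{r_{ij}}b_{ij}=b_{ij}u_j^{r_{ji}},\qquad v_ib_{ij}=t_{ij}u_ib_{ij},\qquad b_{ji}v_i=t_{ij}b_{ji}u_i,\tag{A2}\\
b_{ij}u_j^sb_{jk}=\delta_{i,k}\,\delta_{s,r_{ji}-1}\,\epsilon_{ij}(v_i-t_{ji}u_i)\qquad(0\le s<r_{ji}).\tag{A3}
\end{gather}
It has an anti-involution $*$ that fixes $e_i,u_i,v_i$ and sends $b_{ij}$ to $b_{ji}$. In $A\otimes A$, put $e_{ij}=e_i\otimes e_j$ and
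\[
\Omega_{ij}=\begin{cases}
-o_i\,(Y_i\otimes e_i+e_i\otimes X_i)&\text{if }i=j,\\[2pt]
-o_i\epsilon_{ij}\sum_{s+s'=r_{ji}-1}u_j^sb_{ji}\otimes b_{ij}u_j^{s'}&\text{if }i\sim j,\\[2pt]
0&\text{otherwise.}
\end{cases}
\]

The \emph{quantum affine zigzag algebra} $\cH_n$ is generated by $A^{\otimes n}$ and elements $T_1,\dots,T_{n-1}$ of degree zero. The $T_k$ satisfy the braid relations, and $T_k$ commutes with the tensor factors other than the $k$-th and $(k+1)$-st. In these two factors, $T=T_k$ satisfies
\begin{gather}
Te_{ij}=e_{ji}T,\qquad T^2=(t-1)\textstyle\sum_io_ie_{ii}T+t,\tag{H1}\\
T(b_{ij}\otimes1)=(1\otimes b_{ij})T\qquad(i\sim j,\ i>j),\tag{H2}\\
T(u_i\otimes e_j)-(e_j\otimes u_i)T=\Omega_{ij},\tag{H3}\\
T(v_i\otimes e_i)-(e_i\otimes v_i)T=-o_i\,(Y_i\otimes e_i+t\,e_i\otimes X_i).\tag{H4}
\end{gather}
We also impose the $*$-images of these relations, obtained by reversing products, applying $*$ to each tensor factor and fixing $T$.

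\begin{theorem}[Theorem \ref{thm:sw}]\label{thm:intro1}
In every untwisted affine type there are isomorphisms of graded algebras
\[
\End_R(\Delta^{\circ n})\simeq\cH_n,
\]
compatible with convolution products and with every change of the base ring. The algebra $\cH_n$ is a free $A^{\otimes n}$-module with basis $\{T_w\mid w\in\fS_n\}$.
\end{theorem}

The elements $o_iT_k$ on adjacent factors of color $i$ are Hecke generators, so the degree zero part of this statement is \cite[Theorem 1.1]{Mu2}. For example, in type $A_1^{(1)}$ the relations give $T(X\otimes1)T=t(1\otimes X)$ and $T(1\otimes Y)T=t(Y\otimes1)$. These are the Bernstein relations of an affine Hecke algebra, with $XY=0$ in place of $XY=1$.

\subsection{Howe duality for the entire stratum}
A \emph{colored composition} $\lambda$ of $n$ is a sequence of blocks $(i_k,\lambda_k)\in\mathring I\times\mathbb Z_{>0}$ with $\sum_k\lambda_k=n$. Put $e_\lambda=\bigotimes_ke_{i_k}^{\otimes\lambda_k}$. Inside a block of color $i$, put $\sT_k=o_iT_k$. With $w_\lambda$ the longest element of $\fS_\lambda$, let
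\[
y_\lambda=\sum_{w\in\fS_\lambda}(-t)^{\ell(w_\lambda)-\ell(w)}\,\sT_we_\lambda\in\cH_n.
\]
We define $\cS_n$ as the $\cO$-subalgebra of $\End_{\cH_n}(\bigoplus_\lambda y_\lambda\cH_n)$ generated by the following maps:
\begin{itemize}
\item[(S1)] all homomorphisms of degree zero;
\item[(S2)] left multiplication on $y_\lambda\cH_n$ by a symmetric polynomial in the $u$'s of one block, or in the $v$'s of one block;
\item[(S3)] left multiplication on $y_\lambda\cH_n$ by $b_{ij}$, placed at a block $(j,1)$.
\end{itemize}

\begin{theorem}[Theorem \ref{thm:howe}]\label{thm:intro2}
The algebra $\cS_n$ is free over $\cO$, with the basis \eqref{eq:basis}. For every commutative $\cO$-algebra $\kk$, and in particular for every field and every value of $t$, the algebra $R^e(n\delta)$ over $\kk$ is graded Morita equivalent to $\kk\otimes_\cO\cS_n$.
\end{theorem}

The degree zero part of $\cS_n$ is Morita equivalent to the product of the algebras appearing in \cite[Theorem 1.2]{Mu2}. We also find exactly when $\cH_n$ alone suffices.

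\begin{corollary}[Corollary \ref{cor:sharp}]\label{cor:intro}
Over a field $\kk$, the following are equivalent:
\begin{enumerate}
\item $1+t+\dots+t^{s-1}\neq0$ in $\kk$ for $1\le s\le n$;
\item $\Delta^{\circ n}$ is a projective generator for $R^e(n\delta)$;
\item $\Delta^{\circ n}$ is a faithful $R^e(n\delta)$-module.
\end{enumerate}
\end{corollary}

Thus, in small quantum characteristic, it matters that $\cS_n$ is formed over $\cO$ and specialized afterwards.

\subsection{Earlier work}
In the simply-laced types with $t=1$, Theorem \ref{thm:intro1} is the theorem of Kleshchev and Muth \cite{KM2} on affine zigzag algebras; see \cite{HK,MT} for $n=1$. They point out that their description fails for other parameters. An unpublished computation by Muth for $n=1$ in types $B$ and $C$ is reported in \cite{MaT}. Deformed wreath products such as $\cH_n$ are studied in general in \cite{LNX,Min}.

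In type $A_1^{(1)}$ with $t=1$, a description of the kind in Theorem \ref{thm:intro2} is due to Maksimau and Minets \cite{MM}. We take from them the idea that the right object is a lattice generated by tautological classes. Descriptions for the simply-laced types with $t=1$ are proposed in \cite{LM,DKM}; we do not compare $\cS_n$ with those algebras. Our reduction to one color is the face construction of McNamara and Tingley \cite{MT}, also used in \cite{Mu2}. The projective modules of Section \ref{sec:howe} are a version of the Gelfand-Graev modules of \cite{KM1,EK}.

Twisted affine types lie outside the setting of \cite{Mu2} and are not treated here. For $\cS_n$ we give generators and a basis, but not defining relations.

\section{Preliminaries}

\subsection{Notations and conventions}
Modules are graded and finitely generated. The symbol $\Hom$ includes homomorphisms of all degrees, composed as maps. A \emph{field} always means a field $\kk$ with an $\cO$-algebra structure, and a subscript $\kk$ denotes base change. Let $K$ be the fraction field of $\cO$.

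Homogeneous components of our modules are finitely generated over $\cO$, so we can use the following facts. Such an $\cO$-module is projective if it has the same dimension over all fields, and it is free if this dimension is $1$. A map between two such projective modules is bijective if it is so over all fields. An idempotent that vanishes over all fields is zero.

A \emph{word} of a module $Z$ is a sequence $\nu$ with $e(\nu)Z\neq0$. The words of a convolution product are the shuffles of words of its factors. We call the $C_n$-modules \emph{imaginary}. Let $\pi(n)$ be the number of $\mathring I$-multipartitions of $n$.

\subsection{Results over a field}
Fix a field $\kk$ and a convex order of coarse type $e$. Let $\chi(Z)\in U_q^-(\mathfrak g)$ be the character of $Z$. For Lusztig's form and $f_\nu=f_{\nu_1}f_{\nu_2}\cdots$, we have $(f_\nu,\chi(Z))=\dim_qe(\nu)Z$. We use the following results.
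\begin{itemize}
\item[(R1)] The algebra $C_{n,\kk}$ has $\pi(n)$ self-dual simple modules. For a real positive root $\beta$, the cuspidal simple module $L(\beta)$ has simple square $L(\beta)^{\circ2}$. See \cite{TW} and \cite[Theorem 3.5]{Mu2}.
\item[(R2)] The standard module $\Delta(\beta)$ is the projective cover of $L(\beta)$ among modules having no other composition factors. Its endomorphism ring is a polynomial ring in one variable of degree $(\beta,\beta)$. The characters of all standard modules form a basis of $U_q^-(\mathfrak g)$. A standard module of weight $n\delta$ is of one of two kinds. It may have the form $\Delta(m\beta)\circ Z$, with $m\geq1$ and $p(\beta)$ a positive finite root. Otherwise it is an indecomposable projective $C_{n,\kk}$-module $Y$, and $(\overline{\chi(Y)},\chi(L))=\dim_q\Hom(Y,L)$ for all simple $C_{n,\kk}$-modules $L$. This is part of the stratification theorem \cite{Mu1}; see \cite[Theorem 2.4 and \S3.2]{Mu2}.
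\item[(R3)] Convolution products of imaginary modules, and their restrictions $\Res_{a\delta,b\delta}$, are imaginary \cite[Proposition 3.34]{Mu2}. This only asserts that certain idempotents vanish, so it also holds over $\cO$.
\item[(R4)] Outside type $A$, the degree zero endomorphisms of $\Delta_{i,\kk}^{\circ m}$ form the group algebra $\kk\fS_m$, compatibly with convolution. See \cite[\S4.2]{KM1} and \cite[Theorem 4.2]{Mu2}.
\end{itemize}

\subsection{Mackey filtrations}\label{sub:mackey}
For $Z=Z_1\circ\dots\circ Z_s$, let $F_{<l}Z$ be the span of the $\tau_w(Z_1\boxtimes\dots\boxtimes Z_s)$ with $\ell(w)<l$. A \emph{crossing} is a homogeneous homomorphism $Z\circ Z'\to Z'\circ Z$ such that
\[
z\boxtimes z'\mapsto\tau_w(z'\boxtimes z)\pmod{F_{<\ell(w)}},
\]
where $w$ exchanges the two blocks.

Let $Z_l$ be a $C_{\mu_l}$-module for each $l$, and write $\Res_\lambda=\Res_{\lambda_1\delta,\lambda_2\delta,\dots}$. In a nonzero layer of the Mackey filtration \cite[Proposition 2.18]{KL} of $\Res_\lambda(Z_1\circ\dots\circ Z_s)$, all pieces have weights in $\mathbb Z\delta$. Indeed, the pieces going to the first block are prefixes, so their images under $p$ lie in $\mathring{\mathsf Q}_-$ and add up to zero; one continues by induction.

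The layers are therefore indexed by matrices $\sx=(x_{kl})$ of non-negative integers with row sums $\lambda_k$ and column sums $\mu_l$. Let $w_\sx\in\fS_n$ move blocks of sizes $x_{kl}$ from row order to column order. The layer for $\sx$ is obtained by restricting each $Z_l$ along the $l$-th column, rearranging the factors, and inducing along the rows. There is no grading shift. The rearrangement is effected by a $\tau_w$ of length $h^2\ell(w_\sx)$, where $h$ is the height of $\delta$, and we order the layers by this length.

We also use the adjunction
\begin{equation}\label{eq:coind}
\Hom(Z,Z_1\circ\dots\circ Z_s)\simeq\Hom(\Res Z,\,Z_s\boxtimes\dots\boxtimes Z_1),
\end{equation}
whose counit is the projection onto the top Mackey layer. This is \cite[Theorem 2.2]{LV}, whose triangularity proof works for all modules over any base ring.

\begin{lemma}\label{lem:pbw}
\textup{(1)} Convolution and the functors $\Res_\lambda$ preserve projective imaginary modules. Any two such modules admit a crossing, of degree zero.

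\textup{(2)} Let $Y$ be a projective $C_1$-module, let $B=\End(Y)$, and let $\cro$ be a unit times a crossing of $Y\circ Y$. Then $\End(Y^{\circ n})$ is free as a left and as a right $B^{\otimes n}$-module, with basis the products $\cro_w$ along chosen reduced words. Modulo shorter terms, $\cro_w$ is independent of the reduced word and $\cro_wx\equiv w(x)\cro_w$ for $x\in B^{\otimes n}$.
\end{lemma}

\begin{proof}
By (R3) and \eqref{eq:coind}, both functors have exact right adjoints between the categories of imaginary modules. The top layer $Z\boxtimes Z'$ of $\Res(Z'\circ Z)$ is projective, and a splitting gives a crossing. For (2), the layers of $\Res_{(1^n)}Y^{\circ n}$ are $n!$ copies of the projective module $Y^{\boxtimes n}$, and the $\cro_w$ split them.
\end{proof}

\subsection{Independence of the field}

\begin{proposition}\label{prop:flat}
The graded dimension of $e(\nu')C_{n,\kk}e(\nu)$ is independent of the field $\kk$. Hence projective $C_n$-modules are projective over $\cO$, and their characters are independent of $\kk$. Over a field they are determined by their characters.
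\end{proposition}

\begin{proof}
Let $U\subset U_q^-(\mathfrak g)_{-n\delta}$ be the orthogonal complement of the $f_\nu$, for $\nu$ occurring in the idempotents that define $C_n$. It does not depend on $\kk$, and it contains the character of every $C_{n,\kk}$-module.

The element $\overline{\chi(\Delta(m\beta)\circ Z)}$ in (R2) is a combination of $f_\nu$ with $\nu$ having a prefix of weight $m\beta$. It is therefore orthogonal to $U$, and $\dim U\le\pi(n)$. By (R1) and (R2), the characters of the indecomposable projective and of the simple $C_{n,\kk}$-modules are then dual bases of $U$ for the pairing $(\bar x,x')$. So $\chi(C_{n,\kk}e(\nu))$ is the unique $x\in U$ such that $(\bar x,x')=(f_\nu,x')$ for all $x'\in U$. This description does not involve $\kk$.
\end{proof}

\section{The first imaginary stratum}

\subsection{The adjoint representation}
For $\beta\in\mathring{\mathsf Q}$, let $\bar R(\delta-\beta)$ be the quotient of $R(\delta-\beta)$ by the $e(\nu)$ with $\nu_1\neq0$. The letter $0$ occurs once in each word. So this is the cyclotomic quotient for the fundamental weight at $0$, over the base ring $\cO[z_0]$, with cyclotomic polynomial $x_1-z_0$.

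For $i\in\mathring I$, let $E_i$ be the functor that removes a final letter $i$, and let $F_i$ be its left adjoint. Kang and Kashiwara \cite[Theorems 4.5, 5.1, 5.2, 6.2]{KK} prove the following.
\begin{itemize}
\item[(K1)] The algebras $\bar R(\delta-\beta)$ are projective over $\cO$. The functors $E_i$ and $F_i$ are exact and preserve projective modules.
\item[(K2)] Up to shift, $E_iF_j\simeq F_jE_i$ for $i\neq j$.
\item[(K3)] Put $l=\langle h_i,\beta\rangle$. Up to shifts of the summands, $E_iF_i\simeq F_iE_i\oplus\Id^{\oplus l}$ if $l\ge0$, and $F_iE_i\simeq E_iF_i\oplus\Id^{\oplus-l}$ if $l\le0$.
\item[(K4)] Over a field, the self-dual simple $\bar R(\delta-\beta)$-modules are counted by a weight multiplicity of the basic representation. This is the multiplicity of $\beta$ in the adjoint representation of the finite Lie algebra.
\end{itemize}
By (K4), $\bar R(\delta-\beta)=0$ unless $\beta$ is a root or zero. It follows that $\bar R(\delta)=C_1$.

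Let $\beta$ be a positive finite root. Over a field, the only simple $\bar R(\delta-\beta)$-module is $L(\delta-\beta)$, and its projective cover is $\Delta(\delta-\beta)$. Choose a word of $L(\delta-\beta)$ by repeatedly removing a longest possible final run of some letter. By (K1) this can be done independently of the field. The corresponding product $\mathbf e$ of primitive nil-Hecke idempotents satisfies $\dim\mathbf eL(\delta-\beta)=1$ \cite[\S3.2]{KL}.

Hence a shift $M_\beta$ of $\bar R(\delta-\beta)\mathbf e$ is a projective generator that specializes to $\Delta(\delta-\beta)$ over every field. By (R2), $\End(M_\beta)$ is a polynomial ring over $\cO$ in one variable of degree $(\beta,\beta)$. We put
\[
M_i=M_{\alpha_i},\qquad\Delta_i=F_iM_i,\qquad\Delta=\bigoplus_{i\in\mathring I}\Delta_i.
\]
Over a field, the $\Delta_i$ are the projective covers of the self-dual simple $C_1$-modules $L_i$ \cite[Proposition 3.21, Corollary 3.32]{Mu2}.

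\subsection{One color}\label{sub:onecolor}
Fix $i\in\mathring I$. Put $\gamma=\delta-\alpha_i$, $\sM=M_i$ and $\sP=R(\alpha_i)$. Write $\End(\sM)=\cO[u]$ and $\End(\sP)=\cO[v]$, where $v$ is the dot. We call both $u$ and $v$ dots, and we omit the symbol $\circ$ in products of $\sM$ and $\sP$. The next lemma is an integral form of a case of \cite[\S3]{MT}.

\begin{lemma}\label{lem:face}
There are maps $\psi\colon ZZ'\to Z'Z$ for $Z,Z'\in\{\sM,\sP\}$, each a unit times a crossing, and a form $Q(u,v)=-v^2+\sbb uv-\sa u^2$ over $\cO$, with the following properties.
\begin{enumerate}
\item The dots and the maps $\psi$ generate all homomorphisms between products of copies of $\sM$ and $\sP$. They satisfy the quiver Hecke relations for two nodes with polynomial $Q$.
\item $\End(\Delta_i)=\cO[u,v]/(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every word of $\sM$ begins with its only letter $0$. No such word ends in $i$, because $\bar R(\delta-2\alpha_i)=0$. Cut a shuffle of words of $\sM$ and $\sP$ into blocks of weights $\gamma$ and $\alpha_i$. A first block of weight $\alpha_i$ comes from a factor $\sP$. A first block of weight $\gamma$ contains a single $0$, so it consists of a prefix of one word of $\sM$ and possibly some letters from factors $\sP$. Since that word does not end in $i$, the block is the whole word.

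By induction, only the Mackey layers that permute whole factors survive. They are projective over the tensor product of the algebras $\bar R(\gamma)$ and $R(\alpha_i)$. As in Lemma \ref{lem:pbw}, crossings exist and each homomorphism space is free over the dots. A basis is given by the $\psi_w$, for the permutations $w$ that match the factors.

On $\sP\sP$ the relations are those of $R(2\alpha_i)$. On $\sM\sM$, the crossing has degree $-2d_i$. Hence $\psi^2=0$, and $c=\psi u_2-u_1\psi$ and $c'=\psi u_1-u_2\psi$ are scalars. From $\psi^2u_2=0$ we get $c'=-c$. If $c$ vanished in some field, $\psi$ would induce a nonzero endomorphism of negative degree of $L(\gamma)^{\circ2}$, contradicting (R1). So $c$ is a unit, and we rescale $\psi$ to get $c=1$.

The mixed crossings have degree $2d_i$. They commute with the dots, since there is no lower layer. Their squares on $\sM\sP$ and $\sP\sM$ are quadratic forms in $u,v$, and these agree because $\psi^2\psi=\psi\psi^2$. Call this form $Q$.

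On three factors, $G=\psi_2\psi_1\psi_2-\psi_1\psi_2\psi_1$ is a combination of shorter $\psi_w$. If two adjacent factors are equal, these have larger degree than $G$, so $G=0$. On $\sM\sP\sM$ the element $G$ is a polynomial, and moving $u_1$ through it gives $(u_1-u_2)G=Q(u_1,v)-Q(u_2,v)$. The case $\sP\sM\sP$ is the same.

The module $\Delta_i$ is the cokernel of $\psi\colon\sP\sM\to\sM\sP$. Applying $\Hom(\sM\sP,-)$, which is exact on the modules involved, gives (2). By (K3), $\End(\Delta_i)\simeq\Hom(\sM,E_iF_i\sM)$ is free of rank two over $\cO[u]$. Hence $u$ does not divide $Q$ over any field, so the coefficient of $v^2$ is a unit. Rescaling one mixed crossing makes it $-1$.
\end{proof}

In particular, polynomials that are symmetric in the $u$'s and in the $v$'s separately commute with all homomorphisms between such products.

We now pass to largest imaginary quotients. A product has zero imaginary quotient if some initial segment has more factors $\sP$ than $\sM$. Hence $\Delta_i^{\circ m}$ is the largest imaginary quotient of $(\sM\sP)^m$. Let $\sigma$ be the endomorphism of $\Delta_i^{\circ2}$ induced by $\psi_2\psi_1\psi_3\psi_2$. It is a unit times a crossing.

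\begin{lemma}\label{lem:sigma}
The element $\sigma$ commutes with $u_1+u_2$ and $v_1+v_2$, and
\begin{gather}
\sigma u_1-u_2\sigma=\sbb u_2-v_1-v_2,\qquad\sigma v_1-v_2\sigma=\sa(u_1+u_2)-\sbb v_1,\label{eq:sigmadot}\\
\sigma^2=-\sbb\sigma,\qquad\sigma_1\sigma_2\sigma_1-\sigma_2\sigma_1\sigma_2=\sa(\sigma_1-\sigma_2).\label{eq:sigmahecke}
\end{gather}
\end{lemma}

\begin{proof}
The nil-Hecke relations give $\sigma u_1-u_2\sigma=-\psi_2\psi_3\psi_2$ and $\sigma v_1-v_2\sigma=-\psi_2\psi_1\psi_2$. The maps $\psi_1$ and $\psi_3$ out of $\sM\sP\sM\sP$ induce zero on imaginary quotients, so the braid relations give \eqref{eq:sigmadot}. Also $\psi_1\psi_3Q(u_2,v_1)\psi_1\psi_3=-\sbb\psi_1\psi_3$ on $\sM\sM\sP\sP$, which gives $\sigma^2=-\sbb\sigma$.

For the last relation, extend scalars to $\overline K$ and write $Q=-(v-au)(v-a'u)$. Put $X=v-au$, $S=\sigma+a'$ and $S'=\sigma+a$. By \eqref{eq:sigmadot}, $SX_1=X_2S'$ and $S'X_2=X_1S$. Let $G$ be the difference of the two sides of the relation. Expanding with $\sigma^2=-\sbb\sigma$ shows that $G$ equals each of
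\[
S_1S_2S_1-S_2S_1S_2,\quad S_1S'_2S'_1-S'_2S'_1S_2,\quad S'_1S'_2S'_1-S'_2S'_1S'_2,\quad S_1S_2S'_1-S'_2S_1S_2.
\]
The first two expressions give $GX_1=X_3G$, and the last two give $GX_3=X_1G$. By Lemma \ref{lem:pbw}, $G$ is a scalar combination of the $\sigma_w$ with $\ell(w)<3$. A longest $w$ that occurs would satisfy $w(1)=3$ and $w(3)=1$, which is impossible. So $G=0$.
\end{proof}

\begin{proposition}\label{prop:Q}
The generator $u$ can be chosen so that $Q=-(v-u)(v-tu)$. Then $\sT=\sigma+t$ satisfies $(\sT+1)(\sT-t)=0$, the braid relation, and
\begin{equation}\label{eq:Tdot}
\sT u_1-u_2\sT=-(Y_1+X_2),\qquad\sT v_1-v_2\sT=-(Y_1+tX_2),
\end{equation}
where $X=v-u$, $Y=v-tu$, and subscripts denote tensor positions.
\end{proposition}

\begin{proof}
In type $A$, take for $u$ the dot on the strand of color $0$. It generates $\End(\sM)$, and $Q$ has the stated form, by \cite[Lemma 4.12, Proposition 4.16]{Mu2}.

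In the other types, work over any field and let $s$ be the transposition provided by (R4). The element $\sigma$ is neither scalar nor invertible. So $\sigma=a(s-1)$ with $a\neq0$, after replacing $s$ by $-s$ if necessary. Then \eqref{eq:sigmahecke} gives $\sbb=2a$ and $\sa=a^2$. Thus the integers $\sa,\sbb$ satisfy $\sbb^2=4\sa$, and no prime divides $\sa$. Hence $\sa=1$ and $\sbb=\pm2$, and we replace $u$ by $-u$ if needed.

The remaining assertions follow from Lemma \ref{lem:sigma} with $\sa=t$ and $\sbb=1+t$.
\end{proof}

We write $u_i,v_i$ for these endomorphisms of $\Delta_i$.

\subsection{Two colors}

\begin{proposition}\label{prop:A}
We have $\End(\Delta)\simeq A$. The module $e_iAe_i$ is free over $\cO[u_i]$ with basis $e_i,v_i$. If $i\sim j$ and $d_j\le d_i$, then $e_iAe_j$ and $e_jAe_i$ are free over $\cO[u_j]$ with bases $b_{ij}$ and $b_{ji}$ respectively. All other $e_iAe_j$ vanish.
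\end{proposition}

\begin{proof}
We suppress grading shifts until the last paragraph. For $i\neq j$, (K2) gives
\begin{equation}\label{eq:K2}
\Hom(\Delta_j,\Delta_i)\simeq\Hom(M_j,F_iE_jM_i).
\end{equation}
This vanishes unless $i\sim j$. So let $i\sim j$ with $r_{ij}=1$, and put $r=r_{ji}$, so that $d_i=rd_j$. Let $M=M_{\alpha_i+\alpha_j}$ and write $\End(M)=\cO[z]$, with $\deg z=2d_j$.

\emph{Step 1: the modules $F_iM$ and $F_jM$.} Since $2\alpha_i+\alpha_j$ is not a root, (K3) gives $E_iF_iM\simeq M$. Hence $\End(F_iM)=\cO[z]$. We may therefore identify $F_iM=M_j$ and $z=u_j$, and then $E_iM_j\simeq M$.

Since $\alpha_i-\alpha_j$ is not a root, (K3) gives $F_jE_jM_i\simeq M_i^{\oplus r}$. The module $\Hom(F_jM,M_i)=\Hom(M,E_jM_i)$ is projective over $\cO[z]$ and over $\cO[u_i]$, of ranks $k$ and $k'$ with $kk'=r$. Comparing the growth of graded ranks gives $k'=rk$. So $k=1$ and $E_jM_i\simeq M$.

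Write $\Hom(F_jM,M_i)=f\,\cO[z]$. For degree reasons, $f,fz,\dots,fz^{r-1}$ is a basis over $\cO[u_i]$, and $u_if=\zeta fz^r$ for a unit $\zeta$. This basis gives an isomorphism $F_jM\simeq M_i^{\oplus r}$. Let $g\colon M_i\to F_jM$ be the inclusion of the last summand. Then
\begin{equation}\label{eq:fg}
fz^sg=\delta_{s,r-1}\quad(0\le s<r),\qquad\sum_{s=0}^{r-1}z^{r-1-s}gfz^s=1,\qquad gu_i=\zeta z^rg.
\end{equation}
The second identity is checked by composing with each $fz^{s'}$. It follows that $\Hom(M_i,F_jM)=\cO[z]\,g$. By \eqref{eq:K2}, both $\Hom(\Delta_j,\Delta_i)$ and $\Hom(\Delta_i,\Delta_j)$ are free of rank one over $\cO[z]$.

The dot $x$ on the last strand of $F_iM$ equals $\xi z^r$ for some $\xi\in\cO$. The dot $y$ on the last strand of $F_jM$ commutes with $z$ and satisfies $fy=\eta fz$ for some $\eta\in\cO$. Hence $y=\eta z$.

\emph{Step 2: the arrows.} The crossings of the last two strands give maps
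\[
\rho\colon\Delta_j=F_jF_iM\to F_iF_jM,\qquad\rho'\colon F_iF_jM\to F_jF_iM.
\]
They commute with $x,y,z$, and both composites equal $\epsilon_{ij}(x-y^r)$. Define $b_{ij}=F_i(f)\rho$ and $b_{ji}=\rho'F_i(g)$. Since $x=v_i$ on $\Delta_i$ and $y=v_j$ on $\Delta_j$, we get
\[
u_ib_{ij}=\zeta b_{ij}z^r,\qquad v_ib_{ij}=\xi b_{ij}z^r,\qquad b_{ij}v_j=\eta b_{ij}z.
\]
The same relations hold for $b_{ji}$ with all products reversed. By \eqref{eq:fg},
\begin{align}
b_{ij}z^sb_{ji}&=\delta_{s,r-1}\,\epsilon_{ij}(v_i-\eta^r\zeta^{-1}u_i)\qquad(0\le s<r),\label{eq:bb1}\\
\sum_{s=0}^{r-1}z^{r-1-s}b_{ji}b_{ij}z^s&=\epsilon_{ij}(\xi z^r-v_j^r).\label{eq:bb2}
\end{align}
In particular $b_{ij}\neq0$.

\emph{Step 3: the constants.} In type $A$ we have $r=1$, and $u_i,u_j$ are both the central dot of color $0$. So $\zeta=1$. On $M_j$, the dot of color $i$ acts as $u_j$ if $i<j$ and as $tu_j$ if $i>j$ \cite[Lemma 4.12]{Mu2}. Thus $\xi=t_{ij}$, and likewise $\eta=t_{ji}$. The relations above are then (A2) and the case $k=i$ of (A3).

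In the other types, $(v_j-z)^2=0$ forces $\eta=1$, and $(v_i-u_i)^2=0$ forces $\xi=\zeta$. Now $v_i-u_i$ kills $b_{ij}$. Multiplying \eqref{eq:bb1} by it gives $(1-\zeta^{-1})u_i(v_i-u_i)=0$, so $\zeta=1$. Equation \eqref{eq:bb2} becomes
\[
rz^{r-1}b_{ji}b_{ij}=\epsilon_{ji}\,rz^{r-1}(v_j-z).
\]
As $\End(\Delta_j)$ is free over $\mathbb Z[z]$, we get $b_{ji}b_{ij}=\epsilon_{ji}(v_j-u_j)$. So the same relations hold in these types.

The case $k\neq i$ of (A3) holds because the finite Dynkin diagram is a tree.

\emph{Step 4: bases.} The product $b_{ji}b_{ij}=\pm(v_j-t_{ij}u_j)$ is part of an $\cO[z]$-basis of $\End(\Delta_j)$. So $b_{ij}$ and $b_{ji}$ generate their homomorphism spaces. The graded Cartan matrix is symmetric, so they have equal degrees, and both have degree $d_j$. The relations show that $A$ is spanned by the elements listed in the proposition. We have shown that these map to a basis of $\End(\Delta)$.
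\end{proof}

\section{Schur-Weyl duality in all degrees}

Put $\cE_n=\End(\Delta^{\circ n})$. It contains $A^{\otimes n}$ by Proposition \ref{prop:A} and Lemma \ref{lem:pbw}.

\begin{theorem}\label{thm:sw}
There is an element $T\in\cE_2$, equal to a unit times a crossing, such that $T$ and $A$ induce isomorphisms $\cH_n\simeq\cE_n$ for all $n$.
\end{theorem}

Theorem \ref{thm:intro1} follows from this and Lemma \ref{lem:pbw}, because $\Delta^{\circ n}$ is a projective $C_n$-module.

\begin{proof}
Start with the sum $T$ of crossings $\Delta_i\circ\Delta_j\to\Delta_j\circ\Delta_i$. Adding scalar multiples of the $e_{ii}$, we arrange that $Te_{ii}=\theta_i\sT$. Here $\theta_i$ is a unit and $\sT$ is the element of Proposition \ref{prop:Q} for the color $i$.

Let $s$ be the flip of $A\otimes A$. By Lemma \ref{lem:pbw}, $\partial(x)=Tx-s(x)T$ lies in $A\otimes A$ for all $x\in A\otimes A$. The map $\partial$ preserves degrees and satisfies
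\[
\partial(xx')=\partial(x)x'+s(x)\partial(x').
\]
Its values on $u_i\otimes e_i$ and $v_i\otimes e_i$ are $\theta_i$ times the right hand sides of \eqref{eq:Tdot}. We show that these values force all the other relations.

\emph{Step 1: adjacent colors.} By Proposition \ref{prop:A} and degree considerations, there are scalars such that $T^2e_{ij}=\kappa_{ij}e_{ij}$ for $i\neq j$, and such that
\[
T(b_{ij}\otimes e_j)=(e_j\otimes b_{ij})(T+\omega_{ij}),\qquad T(e_j\otimes b_{ij})=(b_{ij}\otimes e_j)(T+\omega'_{ij})
\]
for $i\sim j$. Applying $T$ twice to $b_{ij}\otimes e_j$ and using $T^2e_{jj}=((t-1)\theta_jT+t\theta_j^2)e_{jj}$, we find
\begin{equation}\label{eq:sum}
\omega_{ij}+\omega'_{ij}=(1-t)\theta_j,\qquad\kappa_{ij}=t\theta_j^2+\omega_{ij}\omega'_{ij}.
\end{equation}

Let $i\sim j$ with $d_i\le d_j$. Then $\partial(u_i\otimes e_j)=\xi\,b_{ji}\otimes b_{ij}$ for a scalar $\xi$. Apply $\partial$ to the identities
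\begin{align*}
(u_i\otimes e_j)(e_i\otimes b_{ji})&=(e_i\otimes b_{ji})(u_i\otimes e_i),\\
(u_i^{r_{ij}}\otimes e_j)(b_{ij}\otimes e_j)&=(b_{ij}\otimes e_j)(u_j\otimes e_j).
\end{align*}
Using (A2) and (A3), we obtain
\begin{align*}
b_{ji}\otimes\bigl(\xi\epsilon_{ij}(v_i-t_{ji}u_i)+\omega'_{ji}u_i+\theta_iX_i\bigr)&=\bigl(\omega'_{ji}-\theta_i(t_{ij}-t)\bigr)\,b_{ji}u_i\otimes e_i,\\
\bigl(\xi\epsilon_{ji}(v_j-t_{ij}u_j)-\omega_{ij}u_j+\theta_jY_j\bigr)\otimes b_{ij}&=\bigl(\theta_j(1-t_{ji})-\omega_{ij}\bigr)\,e_j\otimes b_{ij}u_j.
\end{align*}
In each equation both sides must vanish. The coefficients of $v_i$ and $v_j$ give $\xi=-\epsilon_{ij}\theta_i=-\epsilon_{ji}\theta_j$. Hence $\theta_j=-\theta_i$, and after dividing $T$ by $\theta_1$ we have $\theta_i=o_i$ for all $i$. The right hand sides and \eqref{eq:sum} now give, for all $i\sim j$,
\begin{equation}\label{eq:omega}
\omega_{ij}=o_j(1-t_{ji}),\qquad\omega'_{ij}=o_j(t_{ji}-t),\qquad\kappa_{ij}=t.
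\end{equation}

\emph{Step 2: the relations \textup{(H1)--(H4)}.} We have used only the following facts about $\cE_2$: it is free over $A\otimes A$ with basis $1,T$; the map $\partial$ takes values in $A\otimes A$; and Proposition \ref{prop:Q} holds on each $e_{ii}$. Since $\sT$ commutes with $u_1+u_2$ and $v_1+v_2$, these facts also hold in the opposite algebra, with $A$ embedded through $*$. So the $*$-image of any relation deduced from them holds as well.

If $l\notin\{i,j\}$, then $\partial$ kills $b_{ij}\otimes e_l$ and $e_l\otimes b_{ij}$, because the Dynkin diagram has no triangle. Thus $\kappa_{il}=\kappa_{jl}$. Moving along a path to a neighbor of $l$ shows that $\kappa_{il}=t$ for all $i\neq l$. This proves (H1).

Let $i\sim j$ and $i>j$. Then $\omega_{ij}=0$, which gives (H2) when the second color is $j$. Also $\omega'_{ji}=0$, and the $*$-image of the corresponding relation gives (H2) when the second color is $i$. The other colors were treated in the previous paragraph.

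Relation (H4) and the case $i=j$ of (H3) are \eqref{eq:Tdot}. For distinct non-adjacent colors, (H3) holds because $e_jAe_i=0$. For $i\sim j$ with $d_i\le d_j$, it is the value of $\xi$ found above. Finally let $i\sim j$ with $d_i>d_j$, so that $t=1$ and $\omega_{ij}=0$. Put $r=r_{ji}$. From $u_ib_{ij}=b_{ij}u_j^r$ we get
\begin{align*}
\partial(u_i\otimes e_j)(b_{ij}\otimes e_j)&=(e_j\otimes b_{ij})\,\partial(u_j^r\otimes e_j)\\
&=-o_j\sum_{s+s'=r-1}u_j^sX_j\otimes b_{ij}u_j^{s'}=\Omega_{ij}(b_{ij}\otimes e_j).
\end{align*}
Right multiplication by $b_{ij}$ is injective on $e_jAe_i$, so (H3) follows.

\emph{Step 3: the braid relation.} On three equal colors it is Proposition \ref{prop:Q}. On three distinct colors it follows from Lemma \ref{lem:pbw}, since no shorter permutation matches the colors.

On the colors $(i,i,j)$ with $i\neq j$, Lemma \ref{lem:pbw} gives $T_2T_1T_2=T_1T_2(T_1+a)$ for a scalar $a$. The map $T_1T_2$ is invertible by (H1). Hence $T_1+a$ and $T_1$ satisfy the same quadratic relation, which forces $2a=0$ and so $a=0$. The colors $(j,i,i)$ are treated in the same way. For $(i,j,i)$, multiply both sides on the right by the invertible map $T_2(e_i\otimes e_i\otimes e_j)$. By the case $(i,i,j)$, both products equal $tT_2T_1(e_i\otimes e_i\otimes e_j)$.

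\emph{Step 4: the isomorphism.} We now have a homomorphism $\cH_n\to\cE_n$. In $\cH_n$, each $T_k$ can be moved to the right of any generator of $A^{\otimes n}$, modulo $A^{\otimes n}$. For the arrows, use (H2) and its $*$-image, either directly or after conjugating by
\[
T^{-1}=t^{-1}\Bigl(T-(t-1)\sum_io_ie_{ii}\Bigr).
\]
For $u_i$, use (H3) and its $*$-image. For $v_i$, use (H4) and its $*$-image if $N=1$, and (A3) if $N\ge2$. Hence $\cH_n=\sum_wA^{\otimes n}T_w$, and Lemma \ref{lem:pbw} shows that the homomorphism is bijective.
\end{proof}

\section{Howe duality for the entire stratum}\label{sec:howe}

We identify $\cE_n$ with $\cH_n$. Let $\cH_n^0$ be its degree zero part. It is Morita equivalent to the product of the Hecke algebras $H_{n_1}\otimes\dots\otimes H_{n_N}$ with $\sum_in_i=n$. For a single block $(i,m)$ we write $y_{i,m}$ for $y_\lambda$. It spans the sign representation of $H_m$, on which every $\sT_k$ acts by $-1$. Note that $y_{i,2}=\sigma$.

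\subsection{Divided powers}
The algebra $\cH_n$ is non-negatively graded, and $\cH^0_{n,K}$ is split semisimple with $\pi(n)$ simple modules. By (R1), $\Delta_K^{\circ n}$ is therefore a projective generator for $C_{n,K}$. This has two consequences.

First, by Proposition \ref{prop:flat}, every word of $C_n$ is a shuffle of $n$ words of $C_1$. Second, by the Mackey filtration, $\Hom(\Delta_K^{\circ n},-)$ sends $L_{i_1}\circ\dots\circ L_{i_n}$ to $(e_{i_1}\otimes\dots\otimes e_{i_n})\cH^0_{n,K}$. Taking direct summands, we see that over $K$ the convolution of simple imaginary modules corresponds to induction for Hecke algebras.

Fix $i$, and use the notation of Subsection \ref{sub:onecolor}. Let $\Pi_m$ be the largest imaginary quotient of $\sM^m\sP^m$. Two nil-Hecke algebras act on it, so it is a sum of shifts of one module $D_i^{(m)}$. We normalize this module so that its graded multiplicity is $([m]_i!)^2$. In particular $D_i^{(1)}=\Delta_i$. Let $\Lambda_m$ be the ring of symmetric polynomials in $m$ variables over $\cO$.

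\begin{lemma}\label{lem:D}
\textup{(1)} The $C_m$-module $D_i^{(m)}$ is projective. The map $\Lambda_m[u]\otimes\Lambda_m[v]\to\End(D_i^{(m)})$ is surjective, and every homomorphism $D_i^{(m)}\to\Delta_i^{\circ m}$ commutes with this ring.

\textup{(2)} We have $D^{(m)}_{i,K}\simeq y_{i,m}\Delta_{i,K}^{\circ m}$.

\textup{(3)} For every composition $\kappa$ of $m$ there is an isomorphism $\Res_\kappa D_i^{(m)}\simeq\boxtimes_kD_i^{(\kappa_k)}$ of degree zero. It is unique up to a unit.
\end{lemma}

\begin{proof}
(1) Let $\nu^1\cdots\nu^mi^m$ be a word of $C_m$, with each $\nu^k$ of weight $\gamma$. It is a shuffle of $m$ words of $C_1$, none of which ends in $ii$. So each of them supplies one of the last $m$ letters. The argument in Lemma \ref{lem:face} then shows that every $\nu^k$ begins with $0$.

Hence $\Res_{\gamma,\dots,\gamma,\alpha_i,\dots,\alpha_i}$ takes imaginary modules to $\bar R(\gamma)^{\otimes m}\otimes R(\alpha_i)^{\otimes m}$-modules. It does the same to products of $\sM$ and $\sP$. The functor $\Hom(\sM^m\sP^m,-)$ is exact on all such modules. So $\Pi_m$ is projective, and every map from $\Pi_m$ to $\Pi_m$ or to $\Delta_i^{\circ m}$ lifts to a map between products of $\sM$ and $\sP$. Now apply Lemma \ref{lem:face}, and use that the nil-Hecke algebra is a matrix algebra over $\Lambda_m$.

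(2) Work over $K$. Since $\Hom(\sM,E_iL_j)=\Hom(\Delta_i,L_j)$, we have $E_iL_j=0$ for $j\neq i$ and $E_iL_i=L(\gamma)$. Counting shuffles, $\Hom(\Pi_m,L_{i_1}\circ\dots\circ L_{i_m})$ vanishes unless all colors equal $i$, and then it has dimension $(m!)^2$. Its graded dimension is bar-invariant, because $L_i^{\circ m}$ is self-dual. Thus $\Hom(D_i^{(m)},L_i^{\circ m})$ is one-dimensional and lies in degree zero. So $D_i^{(m)}$ is the projective cover of the simple module attached to a one-dimensional representation of $H_m$.

For $m=2$, the map $\sigma$ factors through $\Pi_2$ and is a nonzero multiple of an idempotent. Hence this representation is the sign. Let $Z$ be the corresponding simple $C_2$-module. Then $Z$ has a word $\nu^1\nu^2ii$ as above. So $Z\circ L_i^{\circ(m-2)}$ has a word $\nu^1\cdots\nu^mi^m$ and receives a nonzero map from $\Pi_m$. The representation induced from the sign of $H_2$ does not contain the trivial one, which proves (2).

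(3) Both sides are projective by Lemma \ref{lem:pbw}. They are isomorphic over $K$ by (2), \eqref{eq:coind} and Frobenius reciprocity. By Proposition \ref{prop:flat} they are isomorphic over every field. By (1), the degree zero homomorphisms between them form a free $\cO$-module of rank one. A generator is an isomorphism over every field, hence over $\cO$.
\end{proof}

For a colored composition $\lambda$, let $D^\lambda=D_{i_1}^{(\lambda_1)}\circ D_{i_2}^{(\lambda_2)}\circ\cdots$, and put $D=\bigoplus_\lambda D^\lambda$. Suppose $\kappa$ is obtained by subdividing the blocks of $\lambda$. By Lemma \ref{lem:D}(3), the two adjunctions give maps
\[
\mer\colon D^\kappa\to D^\lambda,\qquad\spl\colon D^\lambda\to D^\kappa,
\]
which are transitive up to units. We write $\mer_\lambda$ and $\spl_\lambda$ when all blocks of $\kappa$ have size one.

By Lemma \ref{lem:D}(2), $\spl_\lambda\mer_\lambda$ is a scalar multiple of $y_\lambda$. For a single block, its projection to the top Mackey layer is a composite of two isomorphisms from Lemma \ref{lem:D}(3). So the scalar is a unit, and we normalize it to be $1$.

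Over $K$, the map $\spl_\lambda$ identifies $D^\lambda$ with the summand $y_\lambda\Delta^{\circ n}$. Moreover $\cH_n\cap y_\mu\cH_{n,K}=y_\mu\cH_n$, since $\cH_n$ is free over its parabolic Hecke subalgebras. We therefore obtain an algebra homomorphism
\[
\Phi\colon\End(D)\to\End_{\cH_n}\Bigl(\bigoplus_\lambda y_\lambda\cH_n\Bigr),\qquad\Phi(f)(y_\lambda)=\spl_\mu\,f\,\mer_\lambda\quad(f\colon D^\lambda\to D^\mu).
\]
It is bijective over $K$, hence injective by Proposition \ref{prop:flat}.

Write $y_\lambda=y_{\lambda/\kappa}y_\kappa$, where $y_{\lambda/\kappa}$ is the corresponding sum over minimal coset representatives. Up to units, $\Phi(\spl)$ is the inclusion $y_\lambda\cH_n\subset y_\kappa\cH_n$, and $\Phi(\mer)$ is left multiplication by $y_{\lambda/\kappa}$.

\subsection{Homomorphisms between divided powers}
Let $\mathsf m_\nu$ denote the monomial symmetric function. Define $g_s$ by
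\[
\sum_{s\ge0}g_s\varsigma^s=\prod_k\frac{1-v_k\varsigma}{1-u_k\varsigma},
\]
where $k$ runs over the tensor positions, and put $g_\eta=g_{\eta_1}g_{\eta_2}\cdots$. For $i\sim j$, we write $(e_iAe_j)^{\otimes m}=\cO[z_1,\dots,z_m]\,b_{ij}^{\otimes m}$. Here $z$ acts as $u_i$ on the left if $d_i\le d_j$, and as $u_j$ on the right otherwise. Define subsets of $A^{\otimes m}$, indexed by partitions $\nu$ and $\eta$:
\begin{align*}
\cB_{ii}^{(m)}&=\{\mathsf m_\nu(u)\,g_\eta\mid\ell(\nu)+\ell(\eta)\le m\}\subset(e_iAe_i)^{\otimes m},\\
\cB_{ij}^{(m)}&=\Bigl\{\prod_{k<l}(t_{ij}z_k-t_{ji}z_l)\,\mathsf m_\nu(z)\,b_{ij}^{\otimes m}\Bigm|\ell(\nu)\le m\Bigr\}\qquad(i\sim j).
\end{align*}
For all other pairs, $\cB_{ij}^{(m)}$ is empty when $m>0$. We set $\cB_{ij}^{(0)}=\{1\}$ in every case.

\begin{lemma}\label{lem:taut}
The set $\cB_{ii}^{(m)}$ is an $\cO$-basis of the image of $\Lambda_m[u]\otimes\Lambda_m[v]$ in $(e_iAe_i)^{\otimes m}$.
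\end{lemma}

\begin{proof}
In $e_iAe_i$ we have
\begin{equation}\label{eq:power}
v^s-u^s=(1+t+\dots+t^{s-1})\,u^{s-1}(v-u).
\end{equation}
So over $K$ the image contains $\sum_kx_k$ for every $x\in e_iAe_i$, and it is the ring of all symmetric tensors. Its graded dimension is the generating function of the pairs $(\nu,\eta)$ that index $\cB_{ii}^{(m)}$. It therefore suffices to prove that $\cB_{ii}^{(m)}$ spans. For this we may assume $\cO=\mathbb Z[t^{\pm1}]$.

Let $\Lambda$ be the ring of symmetric functions over $\cO$. The elements $\mathsf m_\nu(u)g_\eta$, over all pairs of partitions, form a basis of $\Lambda\otimes\Lambda$. Among pairs of the same total size, call $(\nu',\eta')\neq(\nu,\eta)$ \emph{later} if $|\eta'|>|\eta|$, or if $|\eta'|=|\eta|$ with $\nu'\le\nu$ and $\eta'\ge\eta$ in the dominance order.

Fix a pair with $\ell(\nu)+\ell(\eta)>m$. We construct $\Psi\in\Lambda\otimes\Lambda$ that vanishes in $(e_iAe_i)^{\otimes m}$ and equals $\mathsf m_\nu(u)g_\eta$ plus later terms. Descending induction then completes the proof. The construction uses the shuffle product of the Kronecker quiver (compare \cite{FR}) and the Hall-Littlewood functions $P_\nu,Q_\eta,q_\eta$ of \cite[III.2]{Mac}.

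Put $l=\ell(\eta)$, and take $2(|\nu|+|\eta|)$ points $(u_k,v_k)$ on the curve $(v-u)(v-tu)=0$. Set
\[
\Psi=\sum P_\nu(u_{J_0})\prod_{s=1}^l(u_{k_s}-v_{k_s})u_{k_s}^{\eta_s-1}\prod_{k\prec k'}\frac{(u_{k'}-v_k)(tu_{k'}-v_k)}{(u_{k'}-u_k)(v_{k'}-v_k)}.
\]
The sum is over ordered set partitions $(J_0,J_1,\{k_l\},\dots,\{k_1\})$ of the points with $|J_0|=\ell(\nu)$. The relation $k\prec k'$ means that the block of $k$ precedes the block of $k'$.

If the $u$'s and the $v$'s are distributed by two independent set partitions of this shape, the sum is an iterated divided difference. It is then a separately symmetric polynomial over $\cO$. When the two partitions differ, some $k$ has its $v$-block before its $u$-block. That term contains $(u_k-v_k)(tu_k-v_k)$ and vanishes on the curve. So $\Psi$ is the restriction of a homogeneous element of $\Lambda\otimes\Lambda$.

Multiply all but $m$ generic points by $\varepsilon$ and let $\varepsilon\to0$. The last product stays finite. In each term one of the scaled points lies outside $J_1$, so the term tends to zero. Since $(e_iAe_i)^{\otimes m}$ is reduced and torsion free, $\Psi$ vanishes in it.

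Now put half of the points on the line $v=tu$, with $u$-coordinates $\mathbf x$. Put the others on the line $v=u$, with $u$-coordinates $\mathbf y$. The part of $\mathsf m_{\nu'}(u)g_{\eta'}$ of lowest degree in $\mathbf x$ is $\mathsf m_{\nu'}(\mathbf y)q_{\eta'}(\mathbf x)$. The factor of $\Psi$ attached to $k\prec k'$ is
\[
\frac{y_k-ty_{k'}}{y_k-y_{k'}},\qquad\frac{x_{k'}-tx_k}{x_{k'}-x_k},\qquad1,\qquad t,
\]
when $(k,k')$ has type $\mathbf{yy}$, $\mathbf{xx}$, $\mathbf{yx}$, $\mathbf{xy}$ respectively. In a nonzero term all the $k_s$ have type $\mathbf x$. The lowest degree in $\mathbf x$ occurs when all points of $J_0$ have type $\mathbf y$.

By the symmetrization formulas \cite[III (2.2), (2.14)]{Mac}, the lowest part of $\Psi$ is $P_\nu(\mathbf y)Q_\eta(\mathbf x)$. Finally, $P_\nu-\mathsf m_\nu$ is a combination of the $\mathsf m_{\nu'}$ with $\nu'<\nu$, and $Q_\eta-q_\eta$ is a combination of the $q_{\eta'}$ with $\eta'>\eta$ \cite[III.2]{Mac}. So $\Psi$ has the required form.
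\end{proof}

\begin{proposition}\label{prop:coupon}
Under $\Phi$, the module $\Hom(D_j^{(m)},D_i^{(m)})$ has a basis consisting of the left multiplications by the elements of $\cB_{ij}^{(m)}$. These maps lie in $\cS_m$.
\end{proposition}

\begin{proof}
For $i=j$, this follows from Lemmas \ref{lem:D}(1) and \ref{lem:taut}. For distinct non-adjacent colors the module vanishes, because $e_iAe_j=0$.

Let $i\sim j$, and write $b=b_{ij}$ and $y=y_{j,m}$. The module
\[
V=e_i^{\otimes m}\cH_my=\cO[z_1,\dots,z_m]\,b^{\otimes m}y
\]
is free of rank one over the polynomial ring. Relation (H2), its $*$-image and \eqref{eq:omega} give
\[
T(b\otimes b)=(b\otimes b)(T-(t-1)o_j).
\]
Since $T_ky=-o_jy$ and $o_i=-o_j$, the element $\sigma_k=o_iT_k-t$ kills $b^{\otimes m}y$. Apply \eqref{eq:sigmadot} on the side on which $z$ acts. It shows that $\sigma_k$ acts on $V$ as
\[
(t_{ji}z_{k+1}-t_{ij}z_k)\,\partial_k,\qquad\text{where }\partial_kf=\frac{f-s_kf}{z_k-z_{k+1}}.
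\]

For each $k$, the element $y_{i,m}$ is a left multiple of $\sigma_k$, so it kills the $s_k$-invariant polynomials. It therefore acts as a left multiple of the longest divided difference $\partial_{w_0}$. Its top term shows that it acts as
\[
\pm\prod_{k<l}(t_{ij}z_k-t_{ji}z_l)\,\partial_{w_0}.
\]
As $\partial_{w_0}$ maps onto $\Lambda_m$, the module $y_{i,m}V$ has basis $\cB_{ij}^{(m)}y$. This set remains independent over every field, so $y_{i,m}V=\cH_m\cap y_{i,m}V_K$.

For any $f\colon D_j^{(m)}\to D_i^{(m)}$, the element $\Phi(f)(y)$ lies in this intersection. Conversely, for $x\in(e_iAe_j)^{\otimes m}$, the map $\Phi(\mer\,x\,\spl)$ belongs to $\cS_m$ and sends $y$ to $y_{i,m}xy$. These elements exhaust $y_{i,m}V$.
\end{proof}

\subsection{The Morita equivalence}
Let $\lambda=((j_k,\lambda_k))_k$ and $\mu=((i_l,\mu_l))_l$ be colored compositions of $n$. Let $\sx$ be a matrix as in Subsection \ref{sub:mackey}. Read the nonzero blocks $(i_l,x_{kl})$ in row order to obtain a colored composition $\kappa$, and in column order to obtain $\kappa'$. Then $\kappa'$ subdivides $\mu$. Consider the elements
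\begin{equation}\label{eq:basis}
y_{\mu/\kappa'}\,T_{w_\sx}\,\beta,\qquad\beta=\bigotimes_{k,l}\beta_{kl},\qquad\beta_{kl}\in\cB_{i_lj_k}^{(x_{kl})},
\end{equation}
where the tensor product is taken in row order. Left multiplication by $\beta$ maps $y_\lambda\cH_n$ to $y_\kappa\cH_n$ by Proposition \ref{prop:coupon}. Also $T_{w_\sx}y_\kappa=y_{\kappa'}T_{w_\sx}$ by the braid relations. So left multiplication by \eqref{eq:basis} maps $y_\lambda\cH_n$ to $y_\mu\cH_n$.

\begin{theorem}\label{thm:howe}
The module $D$ is a projective generator for $C_n$, and $\Phi$ is an isomorphism from $\End(D)$ onto $\cS_n$. The left multiplications by the elements \eqref{eq:basis}, for all $\lambda,\mu,\sx,\beta$, form an $\cO$-basis of $\cS_n$.
\end{theorem}

Theorem \ref{thm:intro2} follows by base change. The equivalence is $\Hom(D,-)$, with values in right modules.

\begin{proof}
\emph{Step 1: a basis of $\Hom(D^\lambda,D^\mu)$.} By Lemma \ref{lem:D}(3), the Mackey layer of $\Res_\lambda D^\mu$ indexed by $\sx$ is
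\[
\boxtimes_k\bigl(D_{i_1}^{(x_{k1})}\circ D_{i_2}^{(x_{k2})}\circ\cdots\bigr).
\]
Let $\cro_\sx\colon D^\kappa\to D^{\kappa'}$ be a product of crossings of adjacent blocks, along a reduced word for the block permutation $w_\sx$. The composite $\mer\,\cro_\sx\colon D^\kappa\to D^\mu$ is adjoint to a map from this layer to $\Res_\lambda D^\mu$. On generators, that map agrees with the Mackey isomorphism modulo $F_{<h^2\ell(w_\sx)}$. So these maps split the filtration.

By \eqref{eq:coind} and Lemma \ref{lem:D}(3), composition with $\spl$ gives isomorphisms
\[
\bigotimes_l\Hom(D_{j_k}^{(x_{kl})},D_{i_l}^{(x_{kl})})\simeq\Hom\bigl(D_{j_k}^{(\lambda_k)},\,D_{i_1}^{(x_{k1})}\circ D_{i_2}^{(x_{k2})}\circ\cdots\bigr).
\]
Regard $\beta$ as a homomorphism through Proposition \ref{prop:coupon}. Then the maps
\[
\phi_{\sx,\beta}=\mer\,\cro_\sx\,\beta\,\spl
\]
form a basis of $\Hom(D^\lambda,D^\mu)$.

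\emph{Step 2: leading terms.} Put $w=w_\sx$. On $\Delta^{\boxtimes n}$, the map $\cro_\sx\mer_\kappa$ agrees with a unit times $\mer_{\kappa'}T_w$, modulo $F_{<h^2\ell(w)}D^{\kappa'}$. The map $\spl_{\kappa'}$ raises the filtration by at most $h^2\ell(w_{\kappa'})$. Hence $\Phi(\cro_\sx)(y_\kappa)$ is a unit times $y_{\kappa'}T_w=T_wy_\kappa$, plus terms of length less than $\ell(w)+\ell(w_\kappa)$.

This element lies in $\cH_n^0y_\kappa$. So $\Phi(\cro_\sx)$ is left multiplication by a unit times $T_w$ plus shorter terms. Let $w^\sx$ be the longest element of $\fS_\mu w\fS_\lambda$. It is the product of the longest term of $y_{\mu/\kappa'}$, of $w$ and of $w_\lambda$, and the lengths add. We obtain
\begin{equation}\label{eq:top}
\Phi(\phi_{\sx,\beta})(y_\lambda)=(\text{unit})\cdot(w^\sx w_\lambda)(\beta)\;T_{w^\sx}+\text{shorter terms}.
\end{equation}
The image of $y_\lambda$ under left multiplication by \eqref{eq:basis} has the same leading term, up to a unit.

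\emph{Step 3: the image of $\Phi$.} The map $\phi_{\sx,\beta}$ has degree zero exactly when $\beta$ is a product of idempotents $e_i$. Distinct matrices have distinct $w^\sx$. So by \eqref{eq:top}, the elements $\Phi(\phi_{\sx,\beta})(y_\lambda)$ of degree zero remain independent in $\cH_n$ over every field. They therefore span a saturated submodule. Since $\Phi$ is bijective over $K$, its image contains all the maps (S1).

The image contains the maps (S2) and (S3) by Proposition \ref{prop:coupon}. Conversely, each $\Phi(\phi_{\sx,\beta})$ is a product of maps of degree zero and maps from that proposition. Hence the image of $\Phi$ is $\cS_n$.

Left multiplication by \eqref{eq:basis} is also such a product, so it lies in $\cS_n$. The leading terms in \eqref{eq:top} are linearly independent. Hence this map is a unit times $\Phi(\phi_{\sx,\beta})$, plus a combination of the $\Phi(\phi_{\sx',\beta'})$ with $\ell(w^{\sx'})<\ell(w^\sx)$. This proves the assertion about the basis.

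\emph{Step 4: $D$ is a generator.} The algebra $\cS_n$ is non-negatively graded, with degree zero part $\End_{\cH_n^0}(\bigoplus_\lambda y_\lambda\cH_n^0)$. Blocks of different colors can be interchanged by invertible elements $T_w$. So this algebra is Morita equivalent to the product, over $n_1+\dots+n_N=n$, of the tensor products of the $t$-Schur algebras $S_{n_i,n_i}$.

These Schur algebras are compatible with base change, and over any field their simple modules are absolutely simple and indexed by partitions \cite{DJ}. Thus $D_\kk$ has $\pi(n)$ indecomposable summands that are pairwise non-isomorphic even up to shift. By (R1), it is a projective generator. The trace ideal of $D$ is therefore all of $C_n$ over every field, hence over $\cO$.
\end{proof}

\begin{corollary}\label{cor:sharp}
The three conditions in Corollary \ref{cor:intro} are equivalent. When they hold, $C_{n,\kk}$ is graded Morita equivalent to $\cH_{n,\kk}$.
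\end{corollary}

\begin{proof}
We have $y_\lambda^2=\pm\bigl(\sum_{w\in\fS_\lambda}t^{\ell(w)}\bigr)y_\lambda$. So $\mer_\lambda\spl_\lambda$ is the same scalar, which is nonzero in $\kk$ under condition (1). Then every $D^\lambda_\kk$ is a summand of $\Delta_\kk^{\circ n}$, and (2) follows from Theorem \ref{thm:howe}. Clearly (2) implies (3).

Suppose that $1+t+\dots+t^{s-1}=0$ in $\kk$ for some $s\le n$. Consider the endomorphism $f=\sum_k(v_k^s-u_k^s)$ of $D^{(n)}_{i,\kk}$. By Proposition \ref{prop:coupon}, the map $\Lambda\otimes\Lambda\to\End(D_i^{(n)})$ is bijective in polynomial degrees at most $n$. Hence $f\neq0$ over $\kk$.

By \eqref{eq:power}, the same polynomial acts as zero on $\Delta_{i,\kk}^{\circ n}$, so $\spl\,f=0$. Every homomorphism from $D^{(n)}_{i,\kk}$ to $\Delta_\kk^{\circ n}$ factors through $\spl$, by \eqref{eq:coind}. All of them therefore kill the image of $f$. A projective module embeds in a product of copies of any faithful module, so $\Delta_\kk^{\circ n}$ is not faithful.
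\end{proof}

\begin{thebibliography}{DKM}

\bibitem[DKM]{DKM} N.~Davidson, J.~R.~Kujawa and R.~Muth, \emph{Superalgebra deformations of web categories: affine and cyclotomic webs}, arXiv:2511.21671.

\bibitem[DJ]{DJ} R.~Dipper and G.~James, \emph{The $q$-Schur algebra}, Proc. London Math. Soc. (3) \textbf{59} (1989), 23--50.

\bibitem[EK]{EK} A.~Evseev and A.~Kleshchev, \emph{Blocks of symmetric groups, semicuspidal KLR algebras and zigzag Schur-Weyl duality}, Ann. of Math. (2) \textbf{188} (2018), 453--512.

\bibitem[FR]{FR} H.~Franzen and M.~Reineke, \emph{On the cohomological Hall algebra of the Kronecker quiver}, arXiv:1904.09224.

\bibitem[HK]{HK} R.~S.~Huerfano and M.~Khovanov, \emph{A category for the adjoint representation}, J. Algebra \textbf{246} (2001), 514--542.

\bibitem[KK]{KK} S.-J.~Kang and M.~Kashiwara, \emph{Categorification of highest weight modules via Khovanov-Lauda-Rouquier algebras}, Invent. Math. \textbf{190} (2012), 699--742.

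\bibitem[KL]{KL} M.~Khovanov and A.~D.~Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory \textbf{13} (2009), 309--347; \emph{II}, Trans. Amer. Math. Soc. \textbf{363} (2011), 2685--2700.

\bibitem[KM1]{KM1} A.~Kleshchev and R.~Muth, \emph{Imaginary Schur-Weyl duality}, Mem. Amer. Math. Soc. \textbf{245} (2017), no.~1157.

\bibitem[KM2]{KM2} A.~Kleshchev and R.~Muth, \emph{Affine zigzag algebras and imaginary strata for KLR algebras}, Trans. Amer. Math. Soc. \textbf{371} (2019), 4535--4583.

\bibitem[LM]{LM} C.-J.~Lai and A.~Minets, \emph{Schurification of polynomial quantum wreath products}, arXiv:2502.02108.

\bibitem[LNX]{LNX} C.-J.~Lai, D.~K.~Nakano and Z.~Xiang, \emph{Quantum wreath products and Schur-Weyl duality I}, arXiv:2304.14181.

\bibitem[LV]{LV} A.~D.~Lauda and M.~Vazirani, \emph{Crystals from categorified quantum groups}, Adv. Math. \textbf{228} (2011), 803--861.

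\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem[MM]{MM} R.~Maksimau and A.~Minets, \emph{KLR and Schur algebras for curves and semi-cuspidal representations}, arXiv:2010.01419.

\bibitem[MaT]{MaT} A.~Mathas and D.~Tubbenhauer, \emph{Cellularity of KLR and weighted KLRW algebras via crystals}, arXiv:2309.13867.

\bibitem[McN]{McN} P.~J.~McNamara, \emph{Representations of Khovanov-Lauda-Rouquier algebras III: symmetric affine type}, Math. Z. \textbf{287} (2017), 243--286.

\bibitem[MT]{MT} P.~J.~McNamara and P.~Tingley, \emph{Face functors for KLR algebras}, Represent. Theory \textbf{21} (2017), 106--131.

\bibitem[Min]{Min} A.~Minets, \emph{Quantum wreath products and Yang-Baxter equations}, arXiv:2609.02765.

\bibitem[Mu1]{Mu1} H.~Murata, \emph{Affine highest weight structures on module categories over quiver Hecke algebras}, preprint.

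\bibitem[Mu2]{Mu2} H.~Murata, \emph{Quantum imaginary Schur-Weyl duality}, arXiv:2607.01026.

\bibitem[TW]{TW} P.~Tingley and B.~Webster, \emph{Mirkovi\'c-Vilonen polytopes and Khovanov-Lauda-Rouquier algebras}, Compos. Math. \textbf{152} (2016), 1648--1696.

\end{thebibliography}

\end{document}
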